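\documentclass[twocolumn,prl,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\bra#1{\langle #1 |}
\def\ket#1{| #1 \rangle}
\def\Tr{{\rm Tr}}
\def\Ex{\mathbb{E}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cT{\mathcal{T}}
\def\cN{\mathcal{N}}
\def\Pf{P_{\rm f}}

\begin{document}

\title{The Black Hole Interior from Irreversible Evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct interior operators for a unitarily evaporating black hole,
modeled by an arbitrary energy conserving emission process followed by
scrambling. A single set of linear operators gives a smooth horizon for
every microstate, however it is entangled with the early radiation. The
operators act only on the black hole and on the quanta emitted during a
preceding time $\tau$. Apart from a small backreaction term, the
probability of a firewall decays exponentially in $\tau$. We determine
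the optimal decay rates, for the worst and for typical states, in terms
of the greybody factors. In a typical state, modes of large thermal
entropy $S_b$ acquire partners precisely when evaporation has produced
entropy $2S_b$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth horizon requires the field modes just outside a black hole to
be in a particular entangled state with partner modes inside. If the
evaporation~\cite{Hawking} is unitary, it is difficult to say which
degrees of freedom these partners are. For an old black hole, the
exterior modes are already purified by the radiation~\cite{AMPS}. Adding
a partner quantum lowers the energy, and there seem to be too few states
at the lower energy to accommodate it~\cite{AMPSS}. Moreover, the
microstates have a basis in which the exterior modes are not entangled
at all, so no linear operator can find the infalling vacuum in all of
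them~\cite{MP}. These are the entropy, counting, and typicality
arguments for firewalls.

Nomura, Sanches, and Weinberg proposed that all three are avoided in the
microscopic description of Hawking emission~\cite{NSW}. In their
picture, information leaves the black hole at the edge of the zone. The
accompanying ingoing excitations carry negative energy and negative
entropy, and relax at the stretched horizon. The interior then appears
through a complementarity transformation~\cite{STU} to an infalling
frame. This transformation was postulated, and its form, domain, and
accuracy were left open.

In this letter, we construct the transformation for the modes near the
horizon and bound its error from above and below. We leave the emission
amplitudes of Ref.~\cite{NSW} arbitrary and model the relaxation by a
random unitary in each mass shell. What makes the construction possible
is that evaporation into empty space is irreversible~\cite{Zurek}: the
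radiation gains more coarse-grained entropy than the black hole loses.
The resulting interior has two properties, to which we refer as
{\it finite memory} and {\it entropy cost}.

Finite memory means that the interior operators need only the black hole
and the radiation emitted during the last interval $\tau$. They are
linear and commute exactly with all earlier radiation. For {\it every}
initial state, the firewall probability is bounded by the probability
that no Hawking quantum is emitted in this interval, up to a prefactor
and a small backreaction term. It is enough to take $\tau$ of the order
of the scrambling time.

The entropy cost says how much memory is required. In a typical state,
modes of large thermal entropy $S_b$ have partners if the entropy
produced during $\tau$ exceeds $2S_b$. Below this value no dynamics and
no choice of linear operators can provide them. In particular, the
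negative entropy of Ref.~\cite{NSW} is not sufficient by itself.

Our construction builds on several earlier ideas. Mirror operators were
introduced in Refs.~\cite{PR,VV}. They can be made linear on a subspace
of microstates~\cite{HPen,Nomura}. In the later development of the
picture of Ref.~\cite{NSW}, however, they require a generic state and,
for an old black hole, act on the early radiation~\cite{Nomura,CNRW}.
Approaches based on complexity protect the interior against
subexponentially complex operations on the
radiation~\cite{KTP,AEHPV,EGH}. That evaporation may remove a firewall
was argued in Ref.~\cite{VR}, and its irreversibility enters the
entanglement wedge analyses of Refs.~\cite{Penington,GHKLT}.

The closest work is by Yoshida~\cite{Yoshida}, who showed that a probe
dropped into a black hole decouples an outgoing mode from the early
radiation and so gives it a state-independent partner. This use of
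decoupling~\cite{HP} is due to him. So is the condition that a pure
probe have dimension much larger than the square of that of the mode, of
which the entropy cost is a thermodynamic counterpart. His construction
depends on the probe, needs an extra assumption at finite temperature,
and is controlled by four-point functions, for one state at a time. Here
nothing is dropped in, energy is conserved, and the error is bounded in
operator norm, so that it is small even for states chosen with full
knowledge of the dynamics. To our knowledge this bound, the decay rates,
and the matching converses are new.

Below we consider a Schwarzschild black hole in 4-dimensional
asymptotically flat spacetime. The longer proofs are given in the
appendices.

\section{Distant Description}

Let the black hole have mass near $M$, inverse temperature
$\beta = 1/T_{\rm H} = 8\pi M l_{\rm P}^2$, and entropy
$S = 4\pi M^2 l_{\rm P}^2$. We take all energies to be multiples of a
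fixed resolution. Following Ref.~\cite{Nomura}, we select a finite set
of zone modes whose partners we want, the hard modes, and call all other
black hole degrees of freedom soft. With occupation numbers cut off, the
hard modes have basis states $\ket{n}$, $n = 1,\cdots,d$, with energies
$\epsilon_n$. The soft modes have $s_F$ states of energy $F$. The black
hole Hilbert space $\cH_B = \cH_b \otimes \cH_s$ then splits into mass
shells $\cH_E$, with projectors $\Pi_E$ and dimensions
\begin{equation}
  D_E = \sum_n s_{E-\epsilon_n} \approx e^{4\pi E^2 l_{\rm P}^2}.
\end{equation}

The initial state lies in $\cH_{\rm in} \otimes \cH_Q$. Here
$\cH_{\rm in}$ is the sum of the {\it entire} shells $\cH_E$ in a window
around $M$, and $Q$ comprises the early radiation and anything else
entangled with the black hole. We impose no condition on this state.

The evolution consists of the two steps identified in Ref.~\cite{NSW}.
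The first is emission for a time $\tau$, described by an energy
conserving isometry
\begin{equation}
  V: \cH_{\rm in} \rightarrow \cH_B \otimes \cH_R,
\end{equation}
where $R$ is the newly emitted, or recent, radiation. We cut off the
emitted energy so that the final masses remain near $M$. Otherwise $V$
is arbitrary. The second step is relaxation, described by a unitary
$U = \bigoplus_E U_E$ on $\cH_B$, which we model by drawing the $U_E$
independently from the Haar measure. The full evolution is
\begin{equation}
  \cV = U V.
\end{equation}
Since $U$ represents a law of motion, it is drawn once, {\it before} the
state is chosen. We denote the average over it by $\Ex$.

The fraction of a shell in which the hard modes are in state $n$ is
close to the thermal weight
$w_n = e^{-\beta\epsilon_n}/\sum_m e^{-\beta\epsilon_m}$. We measure the
deviation by
\begin{equation}
  \eta = \max_{n,E}
    \left| \frac{s_{E-\epsilon_n}}{w_n D_E} - 1 \right|,
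\label{eq:eta}
\end{equation}
where $E$ runs over the final masses. This is the backreaction on the
temperature. If these masses are within $\delta M$ of $M$, then
$\eta = O(\beta^2 \epsilon_{\max}(\epsilon_{\max} + \delta M)/S)$. We
assume $\eta \leq 1/3$ throughout.

How much of the final Hilbert space can the evolution reach? Consider
the coarse-grained state $\rho_E = \Pi_E/D_E$. The density matrix of the
radiation it emits commutes with the energy. Let $\ket{i}$ be its
eigenstates, with energies $E_i$ and probabilities $p_i > 0$. The
entropy produced in outcome $i$ is
\begin{equation}
  \sigma_i = -\ln p_i + \ln\frac{D_{E-E_i}}{D_E},
\label{eq:sigma}
\end{equation}
whose second term is the negative entropy of Ref.~\cite{NSW}. The mean,
$\Sigma = \sum_i p_i \sigma_i$, is the increase in the coarse-grained
entropy of the black hole and radiation. We define
\begin{equation}
  q = \max_{E,i}\, e^{-\sigma_i},
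\end{equation}
where $E$ runs over the initial masses. The average of $U X U^\dagger$,
for any $X$ acting on $\cH_B \otimes \cH_R$, is
\begin{equation}
  \cT(X) = \sum_{E'} \Pi_{E'} \otimes
    \frac{\Tr_B(\Pi_{E'} X)}{D_{E'}}.
\label{eq:twirl}
\end{equation}
For $X = V\Pi_E V^\dagger$ the last factor equals
$\sum_i e^{-\sigma_i}\ket{i}\bra{i}$, summed over $i$ with
$E_i = E-E'$. At fixed $E'$, different $E$ give orthogonal radiation
states, so
\begin{equation}
  \Ex\, \cV\cV^\dagger = \cT(VV^\dagger) \leq q.
\label{eq:dilute}
\end{equation}
The evolved states thus occupy at most a fraction $q$ of any final
sector.

We can evaluate $q$ if the coarse-grained emission agrees with Hawking's
calculation~\cite{Hawking}. The wave packet modes are then independent,
with mean occupation numbers
\begin{equation}
  \bar{n} = \frac{\Gamma}{e^{\beta\omega} \mp 1},
\end{equation}
where $\Gamma \leq 1$ is the greybody factor and the upper (lower) sign
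is for bosons (fermions). Adding one quantum to a mode multiplies $p_i$
by $\bar{n}/(1 \pm \bar{n}) \leq e^{-\beta\omega}$. At leading order
$D_{E-E_i}/D_E = e^{-\beta E_i}$, so
$e^{-\sigma_i} = p_i e^{\beta E_i}$ is largest when all the modes are
empty. Hence $q$ {\it is the probability $p_0$ that nothing is emitted}.
For $\tau \gg \beta$ each channel has $\tau d\omega/2\pi$ modes in a
range $d\omega$, which gives
\begin{equation}
  q = e^{-\gamma\tau},
\qquad
  \gamma = \sum \pm \int_0^\infty \frac{d\omega}{2\pi}
    \ln(1 \pm \bar{n}),
\label{eq:gamma}
\end{equation}
where the sum is over species, polarizations, and angular momenta. For
example, one bosonic channel with $\Gamma = 1$ contributes
$\pi T_{\rm H}/12$.

\section{Infalling Description}

In an infalling frame the hard modes have partners, with basis states
$\ket{\tilde{n}} \in \cH_{\tilde{b}}$, and the vacuum is
\begin{equation}
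  \ket{\Omega} = \sum_n \sqrt{w_n}\, \ket{n}\ket{\tilde{n}}.
\end{equation}
We look for the partners in $\cH_C \equiv \cH_s \otimes \cH_R$. Define a
linear map
$W: \cH_{\tilde{b}} \otimes \cH_{\rm in} \rightarrow \cH_C$ by
\begin{equation}
  W \ket{\tilde{n}}\ket{\psi}
    = \frac{1}{\sqrt{w_n}} \bra{n} \cV \ket{\psi},
\label{eq:W}
\end{equation}
where $\bra{n}$ acts only on $\cH_b$. These are the mirror states of
Refs.~\cite{PR,VV,Nomura}, taken for all the initial microstates at
once. By construction $\cV\ket{\psi} = W\ket{\Omega}\ket{\psi}$. We
define the complementarity transformation $J$ by the polar decomposition
\begin{equation}
  W = J\, G^{1/2},
\qquad
  G = W^\dagger W,
\label{eq:polar}
\end{equation}
and represent an operator $O$ on the partners by
\begin{equation}
  \tilde{O} = J\, (O \otimes 1)\, J^\dagger.
\label{eq:mirror}
\end{equation}
Since $J$ is an isometry,%
\footnote{If $G$ has a kernel, we complete $J$ to an isometry using
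 radiation states above the cutoff. This is not needed when
 Eq.~(\ref{eq:gram}) holds.}
these operators obey the algebra of the (truncated) partner modes
exactly, with unit $JJ^\dagger$. They commute with all operators on the
hard modes and on $Q$. They depend on the dynamics but not on the state.

Our main result is the following. Let
\begin{equation}
  K = \sum_{\epsilon} w_\epsilon^{-2},
\qquad
  L = \ln(d \dim\cH_{\rm in}) \approx S,
\end{equation}
where $\epsilon$ runs over the {\it distinct} hard energy levels and
$w_\epsilon$ is the weight of one state in the level. Suppose that
$L \geq 7$ and
\begin{equation}
  \theta \equiv \eta + \sqrt{80\, L K q} < 1.
\end{equation}
Then, for any $V$, and for all $U$ outside a set of Haar measure at most
$e^{-L}$,
\begin{equation}
  \| G - 1 \| \leq \theta
\label{eq:gram}
\end{equation}
in operator norm. We prove this in Appendix~A.

Since $|\sqrt{g}-1| \leq |g-1|$ for $g \geq 0$, it follows that
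$\|W - J\| \leq \theta$. Therefore {\it every} normalized state
$\ket{\Psi} \in \cH_{\rm in} \otimes \cH_Q$ satisfies
\begin{equation}
  \bigl\| \cV\ket{\Psi} - J\ket{\Omega}\ket{\Psi} \bigr\| \leq \theta.
\label{eq:main}
\end{equation}
In the infalling frame, the evolved state is the vacuum times an
untouched copy of the initial state. The firewall probability $\Pf$,
defined as the probability that a measurement of the projector
$J\ket{\Omega}\bra{\Omega}J^\dagger$ gives zero, obeys
\begin{equation}
  \Pf \leq \Bigl( \eta + \sqrt{80 L K}\, e^{-\gamma\tau/2} \Bigr)^2,
\label{eq:Pf}
\end{equation}
where we have used Eq.~(\ref{eq:gamma}). More generally, any experiment
in which an apparatus couples to the hard modes and to the operators
$\tilde{O}$ has the outcome probabilities predicted in $\ket{\Omega}$,
within $\theta$, regardless of how many operations it involves.

As an illustration, fix the hard modes and take
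$\tau = 3\gamma^{-1}\ln S$, which is of order
$M l_{\rm P}^2 \ln(M l_{\rm P})$. If the mass window and the cutoffs are
powers of $\ln S$ in thermal units, then $\Pf = O(S^{-2})$ up to
logarithms. The age of the black hole does not enter. An operation on
the early radiation, even an exponentially complex one followed by
postselection, merely produces another $\ket{\Psi}$, and so cannot
create a firewall.

We can now see where each firewall argument stops applying. The entropy
argument takes the partners to be independent of all the radiation,
whereas $\tilde{O}$ involves its most recent part. The typicality
argument averages over eigenstates of the hard occupation numbers. These
are allowed as initial states, but Eq.~(\ref{eq:main}) shows that
evaporation does not produce them as final states. As for the counting
argument, $W$ maps $\ket{\tilde{n}} \otimes \cH_E$ to states of energy
$E - \epsilon_n$. The operator $G$ therefore preserves this energy, and
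$J$ has the same property as $W$, so partner quanta do have negative
energy. Their algebra is realized only on the range of $J$, however, and
not on the whole of each energy shell.

The vacuum is not frozen, and the Born rule holds
(cf.~Refs.~\cite{Bousso,MP2}). If a unitary $u$ is applied to the hard
modes after the evolution, the state becomes
$J(u\ket{\Omega})\ket{\Psi}$ within $\theta$, and the same operators
report the expected excitation.

What if the infalling observer absorbs a few recent quanta on the way
in? The operators can be chosen to tolerate this. Let
$A_1,\cdots,A_r$ be operators on $\cH_R$ with $\|A_\alpha\| \leq 1$, and
replace $V$ by
\begin{equation}
  V' = \frac{1}{\sqrt{r}} \sum_\alpha A_\alpha V \otimes \bra{\alpha},
\end{equation}
which acts on $\cH_{\rm in} \otimes \mathbb{C}^r$. Since
$V'V'^\dagger = r^{-1}\sum_\alpha A_\alpha VV^\dagger A_\alpha^\dagger$,
this is a contraction satisfying Eq.~(\ref{eq:dilute}). Appendix~A then
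gives $\|G' - 1 \otimes V'^\dagger V'\| \leq \theta$, with $L$ replaced
by $L + \ln r$. For positive operators
$\|X_1^{1/2} - X_2^{1/2}\| \leq \|X_1-X_2\|^{1/2}$~\cite{Bhatia}, so
$W'$ is within $\sqrt{\theta}$ of
$J'[1 \otimes (V'^\dagger V')^{1/2}]$. The latter leaves the factor
$\ket{\Omega}$ intact. Applying this to
$\ket{\Psi} \otimes \sum_\alpha c_{j\alpha}\ket{\alpha}$, we find that
after any process with Kraus operators
$\sum_\alpha c_{j\alpha}A_\alpha$, the operators built from $J'$ give
\begin{equation}
  \Pf \leq r\,\theta \sum_{j,\alpha} |c_{j\alpha}|^2.
\label{eq:robust}
\end{equation}

Suppose that $R$ has $N_R$ modes with $d_R$ levels each, and let the
$A_\alpha$ be all the generalized Pauli operators on at most $\nu$
modes, so that $r \leq (N_R d_R^2)^\nu$. Any process on any $\nu$ modes
can be expanded in these, and taking the trace of its completeness
relation gives $\sum|c_{j\alpha}|^2 = 1$. For fixed $\nu$, and the
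parameters of the illustration above, one set of operators thus
withstands all such processes, with $\Pf = O(S^{-1})$ up to logarithms.

\section{Other Interior Operators}

Could a different choice of operators do better? The most general way of
extracting partners from $C$ is a contraction
$Y: \cH_C \rightarrow \cH_{\tilde{b}} \otimes \cH_{\rm aux}$, for which
\begin{equation}
  1 - \Pf = \bigl\| \bra{\Omega} Y \cV \ket{\Psi} \bigr\|^2.
\end{equation}
Our construction is $Y = J^\dagger$. Completing $Y$ to an isometry can
only lower $\Pf$, so we take it to be an isometry in the lower bounds.
In this section we work at constant temperature, by which we mean that
$s_F \propto e^{\beta F}$ and that $\ket{i}$ and $p_i$ do not depend on
the initial mass. In particular, $\eta = 0$.

Let $\ket{\Psi}$ purify $\rho_E$. This describes both the average over
microstates and an old black hole that is maximally entangled with its
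early radiation. Denote by $\Pf^{\rm opt}$ the infimum of $\Pf$ over all
$Y$, which may even be tailored to the state. In Appendix~B we show that
\begin{equation}
  c \bigl( \bar{q} - D_{\min}^{-2} \bigr)
  \leq \Ex\, \Pf^{\rm opt} \leq \tfrac{4}{3} K \bar{q},
\qquad
  \bar{q} = \sum_i p_i e^{-\sigma_i},
\label{eq:two-sided}
\end{equation}
where $c = \max_n w_n(1-w_n)/4$, and $D_{\min} \approx e^S$ is the
smallest dimension of a final shell. The upper bound is achieved by
Eq.~(\ref{eq:mirror}). For the Hawking spectrum, $\bar{q}$ is a product
over modes. A boson contributes
$[(1+\bar{n})^2 - \bar{n}^2 e^{\beta\omega}]^{-1}$ and a fermion
$(1-\bar{n})^2 + \bar{n}^2 e^{\beta\omega}$. Therefore
$\bar{q} = e^{-\bar{\gamma}\tau}$ with
\begin{equation}
  \bar{\gamma} = \sum \pm \int_0^\infty \frac{d\omega}{2\pi}
    \ln\bigl[ 1 \pm (2-\Gamma)\bar{n} \bigr].
\label{eq:gammabar}
\end{equation}
Because $c$ and $K$ depend only on the hard modes, $\bar{\gamma}$ is the
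exact optimal rate. It is fixed by semiclassical data, whatever the
microscopic emission amplitudes may be. Since the recent radiation
extends over a distance of order $\tau$, we may say that the partners
are exponentially localized around the black hole, with range
$1/\bar{\gamma}$.

The rate $\gamma$ in Eq.~(\ref{eq:Pf}) is smaller than $\bar{\gamma}$
when modes are partially reflected. It is nevertheless the best rate
that can be guaranteed for all states and all $V$ with the Hawking
spectrum. To see this, divide $\cH_E$ into orthogonal subspaces of
dimensions $p_i D_E$, rounding the $p_i$ as needed. Let $V$ embed the
$i$th subspace in $\cH_{E-E_i} \otimes \ket{i}$, which is possible
because $q < 1$. This process has the prescribed spectrum, but the
states with $i=0$ emit nothing. For the maximally mixed state on that
subspace, Appendix~B gives the lower bound in Eq.~(\ref{eq:two-sided})
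with $\bar{q}$ replaced by $p_0 = e^{-\gamma\tau}$.

We next ask how many modes can be given partners in a time $\tau$.
Consider a growing number of independent hard modes, with bounded
frequencies and occupation numbers and with entropy
$S_b = -\sum_n w_n \ln w_n$. Let $\tau$ grow in proportion to $S_b$. For
the state $\rho_E$ and the Hawking spectrum, Appendix~C shows that
\begin{equation}
  \Ex\, \Pf^{\rm opt} \rightarrow
  \left\{ \begin{array}{ll}
    0 & \mbox{for } \lim \Sigma/S_b > 2, \\
    1 & \mbox{for } \lim \Sigma/S_b < 2.
  \end{array} \right.
\label{eq:threshold}
\end{equation}
This is the entropy cost. The second line holds for every $U$ and does
not rely on scrambling. The same argument applied at $\tau = 0$ gives
\begin{equation}
  1 - \Pf^{\rm opt} \leq \sum_\epsilon w_\epsilon^2,
\label{eq:equilibrium}
\end{equation}
which for one bosonic mode approaches $\tanh(\beta\omega/2)$ as the
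cutoff is removed. This is a quantitative form of the typicality
argument, obtained with the energy dependence of the number of
microstates fully included.

We finally state what has not been shown. The scrambling of $U$ is an
assumption about the stretched horizon, although Eq.~(\ref{eq:gram})
uses only its moments up to order $2\lceil L \rceil$, and
Eqs.~(\ref{eq:two-sided},~\ref{eq:threshold}) only its second moments.
We have constructed the partners of a chosen set of zone modes, not an
entire interior slice. That a falling detector couples to them is still
the hypothesis of complementarity. We also do not settle the fate of
typical black holes in equilibrium, which remains open~\cite{SY}. For an
evaporating black hole in this model, however, linear quantum mechanics
admits a smooth horizon in every state, and
Eq.~(\ref{eq:two-sided}) determines the range of the nonlocality that
this requires.

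\section*{Appendix A: The Bound for All States}

We prove a slightly more general statement. Let $V$ be any contraction,
not necessarily energy conserving, which satisfies
Eq.~(\ref{eq:dilute}) and whose final masses have $\eta \leq 1/3$. The
index $n$ in $W$ may be restricted to any set of levels, with the sum in
$K$ restricted in the same way. The method, integration by parts for
trace moments, is standard in the theory of matrix
concentration~\cite{HT}. The estimate specific to our problem is
Eq.~(\ref{eq:Lambda}).

The blocks of $G$ are
\begin{equation}
  G_{nm} = \frac{V^\dagger U^\dagger \ket{n}\bra{m} U V}{\sqrt{w_n w_m}}.
\end{equation}
Since $\Tr(\Pi_E \ket{n}\bra{m}) = \delta_{nm} s_{E-\epsilon_n}$,
Eqs.~(\ref{eq:eta},~\ref{eq:twirl}) give
\begin{equation}
  \| \Ex G - 1 \otimes V^\dagger V \| \leq \eta.
\label{eq:mean}
\end{equation}
It remains to bound $\Xi = G - \Ex G$.

In each shell choose a basis of Hermitian matrices with
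$\Tr\, T_a T_{a'} = \delta_{aa'}/D_E$. Summing over all the shells, we
have $\sum_a T_a X T_a = \cT(X)$ and $\sum_a T_a^2 = 1$. Let
$\partial_a$ be the derivative along $U \rightarrow e^{iyT_a}U$ at
$y=0$. Invariance of the Haar measure implies $\Ex\,\partial_a f = 0$
for any smooth $f$. From $\sum_a [T_a,[T_a,X]] = 2X - 2\cT(X)$ we obtain
\begin{equation}
  \sum_a \partial_a^2\, \Xi = -2\,\Xi.
\label{eq:Laplace}
\end{equation}

We now bound $\Lambda = \sum_a (\partial_a \Xi)^2$. We have
$\partial_a\Xi = B_a + B_a^\dagger$ with $B_a = W^\dagger\partial_a W$,
so that
\begin{equation}
  \Lambda \leq 2\sum_a \bigl( B_a B_a^\dagger + B_a^\dagger B_a \bigr).
\end{equation}
Write $P = \cV\cV^\dagger$, for which $\cT(P) \leq q$. Since
$\partial_a\cV = iT_a\cV$,
\begin{equation}
  \sum_a \partial_a W\, \partial_a W^\dagger
  = \sum_n \frac{\bra{n}\cT(P)\ket{n}}{w_n} \leq Kq.
\end{equation}
Here we have used $\sum_n 1/w_n \leq K$, which holds because level
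$\epsilon$ has at most $1/w_\epsilon$ states. Hence
$\sum_a B_a B_a^\dagger \leq Kq\,G$.

The second sum has blocks
\begin{equation}
  \sum_a (B_a^\dagger B_a)_{nm}
  = \frac{\cV^\dagger\, \cT\bigl( \ket{n}\bra{m} \otimes WW^\dagger
    \bigr)\, \cV}{\sqrt{w_n w_m}},
\end{equation}
where $WW^\dagger = \sum_k \bra{k}P\ket{k}/w_k$. These vanish for
$n \neq m$. For $n = m$, consider a final shell $E$, set
$F = E-\epsilon_n$, and let $\Pi^s_F$ and $\Pi^b_\epsilon$ project on
given soft and hard energies. In this shell, the operator between
$\cV^\dagger$ and $\cV$, including the factor $1/w_n$, acts only on $R$
and equals
\begin{equation}
  \sum_\epsilon
    \frac{\Tr_B[(\Pi^b_\epsilon \otimes \Pi^s_F) P]}
      {w_n w_\epsilon D_E}
  \leq q\, {\sum_\epsilon}'
    \frac{D_{F+\epsilon}}{w_n w_\epsilon D_E}.
\label{eq:second}
\end{equation}
We have used $\Pi^b_\epsilon \otimes \Pi^s_F \leq \Pi_{F+\epsilon}$. The
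prime restricts $F+\epsilon$ to final masses, as the other terms on the
left vanish. By Eq.~(\ref{eq:eta}),
\begin{equation}
  (1-\eta) w_\epsilon D_{F+\epsilon} \leq s_F \leq (1+\eta) w_n D_E,
\end{equation}
so $D_{F+\epsilon}/D_E \leq 2w_n/w_\epsilon$, and Eq.~(\ref{eq:second})
is at most $2Kq$. Combining the two sums and using $\Ex G \leq 2$, we
find for every $U$
\begin{equation}
  \Lambda \leq 2Kq\,(G+2) \leq 2Kq\,(\Xi+4).
\label{eq:Lambda}
\end{equation}

Averaging $\sum_a\partial_a^2(\Xi^2) = -4\Xi^2 + 2\Lambda$ gives a first
consequence,
\begin{equation}
  \Ex\,\Xi^2 \leq 4Kq.
\label{eq:variance}
\end{equation}
For the higher moments, we use Eq.~(\ref{eq:Laplace}) and integrate by
parts. For an integer $p \geq 1$,
\begin{align}
  2\,\Ex\Tr\,\Xi^{2p}
  &= \sum_a \sum_{k=0}^{2p-2} \Ex\Tr\bigl[ (\partial_a\Xi)\,\Xi^k
    (\partial_a\Xi)\,\Xi^{2p-2-k} \bigr]
\nonumber\\
  &\leq (2p-1)\, \Ex\Tr\bigl[ \Lambda\,\Xi^{2p-2} \bigr].
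\end{align}
The last step follows in the eigenbasis of $\Xi$ from Young's
inequality,
$|\lambda|^k|\mu|^l \leq (k|\lambda|^{k+l} + l|\mu|^{k+l})/(k+l)$.

The matrix $\Xi$ has size $e^L$. Define $x \geq 0$ by
$x^{2p} = e^{-L}\,\Ex\Tr\,\Xi^{2p}$. Equation~(\ref{eq:Lambda}) and
H\"older's inequality give
\begin{equation}
  x^2 \leq h\,(x+4),
\qquad
  h = (2p-1)Kq.
\end{equation}
Take $p = \lceil L \rceil$. Then $\theta<1$ implies $h<1/5$, which
excludes $x>1$, and so $x^2 \leq 5h$. By Markov's inequality,
\begin{equation}
  {\rm Prob}\bigl( \|\Xi\| > e\sqrt{5h} \bigr)
  \leq \frac{e^L x^{2p}}{(5e^2 h)^p} \leq e^{-L}.
\end{equation}
For $L \geq 7$ we have $5e^2 h \leq 5e^2(2L+1)Kq \leq 80LKq$. Together
with Eq.~(\ref{eq:mean}), this gives
$\|G - 1 \otimes V^\dagger V\| \leq \theta$ with probability at least
$1-e^{-L}$. For an isometry, this is Eq.~(\ref{eq:gram}).

\section*{Appendix B: The Optimal Rate}

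Let $X_{nm} = \ket{n}\bra{m} - \delta_{nm}w_n$ and
$\xi_{nm} = \cV^\dagger X_{nm}\cV$. The operator $X_{nm}$ maps the shell
$E'' = E'-\epsilon_n+\epsilon_m$ to the shell $E'$. At constant
temperature, this block has squared Hilbert-Schmidt norm
$v D_{E'}$, where $v = w_n(1-\delta_{nm}w_n)$, and it is traceless if
$E''=E'$.

Under conjugation by $U$, each block lies in an irreducible
representation, namely the rectangular matrices if $E'' \neq E'$ and the
traceless matrices if $E''=E'$. Different blocks lie in inequivalent
representations. By Schur orthogonality, the blocks of
$U^\dagger X_{nm}U$ are therefore uncorrelated, and each has isotropic
covariance. With $Z = VV^\dagger$ and
$Z_{E'} = \Tr_B(\Pi_{E'}Z)/D_{E'}$, we obtain
\begin{equation}
  \Ex\,\xi_{nm}\xi_{nm}^\dagger
    = v \sum_{E'} V^\dagger N_{E'} V,
\end{equation}
where $N_{E'} = \Pi_{E'} \otimes Z_{E''}$ for
$\epsilon_n \neq \epsilon_m$, while otherwise
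\begin{equation}
  N_{E'} = \frac{D_{E'}^2}{D_{E'}^2-1} \biggl[ \Pi_{E'} \otimes Z_{E'}
    - \frac{\Pi_{E'} Z \Pi_{E'}}{D_{E'}^2} \biggr] \geq 0.
\end{equation}
The operator $Z_{E''}$ is diagonal in $\ket{i}$. Its eigenvalue is
$e^{-\sigma_i}$ if $E''+E_i$ is an initial mass, and zero if not. Using
$Z \leq 1$ and $D_{\min} \geq 2$, we find
\begin{align}
  \Ex\Tr\bigl( \rho_E\, \xi_{nm}\xi_{nm}^\dagger \bigr)
    &\leq \tfrac{4}{3}\, w_n \bar{q},
\label{eq:xi-up}\\
  \Ex\Tr\bigl( \rho_E\, \xi_{nn}^2 \bigr)
    &\geq w_n(1-w_n) \bigl( \bar{q} - D_{\min}^{-2} \bigr).
\label{eq:xi-low}
\end{align}

For $Y = J^\dagger$ we have
\begin{equation}
  \Pf \leq \bigl\| (G-1)\ket{\Omega}\ket{\Psi} \bigr\|^2
  = \sum_{n,m} \frac{\Tr(\rho_E\, \xi_{nm}\xi_{nm}^\dagger)}{w_m}.
\end{equation}
With Eq.~(\ref{eq:xi-up}), this gives the upper bound in
Eq.~(\ref{eq:two-sided}).

The lower bound expresses the fact that a horizon cannot be smooth if
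the hard modes depend on the microstate; see Refs.~\cite{MP,JM} for
related statements. Let $Y$ be any isometry and $\mathcal{Y} = Y\cV$,
restricted to $\cH_E$, a space which $\xi_{nn}$ preserves. Put
$\Pi_\Omega = \ket{\Omega}\bra{\Omega}$ and
$\Pi_\perp = 1-\Pi_\Omega$. Since $\Pi_\Omega X_{nn}\Pi_\Omega = 0$,
\begin{equation}
  \xi_{nn} = \mathcal{Y}^\dagger \Pi_\perp X_{nn} \mathcal{Y}
    + \mathcal{Y}^\dagger \Pi_\Omega X_{nn} \Pi_\perp \mathcal{Y}.
\end{equation}
The Hilbert-Schmidt norm of $\Pi_\perp\mathcal{Y}$ is
$\sqrt{D_E \Pf}$, and all the other factors have operator norm at most
one. Thus $\Tr(\rho_E\,\xi_{nn}^2) \leq 4\Pf$ for every $Y$, and
Eq.~(\ref{eq:xi-low}) gives the lower bound.

The same steps apply to the maximally mixed state on any subspace of
$\cH_E$, with $V$ restricted to that subspace. If it has dimension
$p_0 D_E$ and emits nothing, then $Z_E = p_0\ket{0}\bra{0}$, so
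$\bar{q}$ is replaced by $p_0$.

\section*{Appendix C: The Entropy Cost}

Let $\cN$ be a set of hard levels with total thermal weight $1-\kappa$,
and let $\ket{\Omega_\cN}$ be the unnormalized part of $\ket{\Omega}$ in
these levels. Define
$K_\pm = \sum_{\epsilon \in \cN} w_\epsilon^{\mp 2}$. For a number
$\sigma_*$, let $\pi_<$ and $\pi_>$ be the probabilities, under $p_i$,
that $\sigma_i < \sigma_*$ and $\sigma_i > \sigma_*$. We take
$\cH_{\rm in} = \cH_E$.

We first show sufficiency. Let $V'$ be $V$ followed by the projection on
the radiation states with $\sigma_i \geq \sigma_*$. It satisfies
Eq.~(\ref{eq:dilute}) with $q = e^{-\sigma_*}$. Construct $W'$, $G'$,
and $J'$ from $V'$ and the levels in $\cN$, and complete $J'$ to an
isometry on $\cH_{\tilde{b}} \otimes \cH_E$. With
$\ket{\phi} = \ket{\Omega_\cN}\ket{\Psi}$,
\begin{align}
  \bra{\phi} J'^\dagger U V' \ket{\Psi}
  &= \bra{\phi} G'^{1/2} \ket{\phi}
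\nonumber\\
  &\geq 1 - \kappa - \bigl\| (G'-1)\ket{\phi} \bigr\|.
\end{align}
Here $G'-1 = \Xi' - 1 \otimes (1-V'^\dagger V')$. The first term is
controlled by Eq.~(\ref{eq:variance}), and the second contributes at
most $\sqrt{\pi_<}$ to the norm. Restoring $\ket{\Omega}$ and $V$ on the
left changes the overlap by at most $\sqrt{\kappa} + \sqrt{\pi_<}$.
Hence
\begin{equation}
  \Ex\sqrt{1-\Pf^{\rm opt}} \geq 1 - 2\sqrt{\kappa} - 2\sqrt{\pi_<}
    - 2\sqrt{K_+ e^{-\sigma_*}}.
\label{eq:achieve}
\end{equation}

For necessity, fix any $U$ and any isometry $Y$. Let $\Pi_*$ project on
the final states that have total energy $E$ and radiation in a state
with $\sigma_i \leq \sigma_*$. It has the form
$\Pi_* = \sum_n \ket{n}\bra{n} \otimes \Pi^C_{\epsilon_n}$, where, by
Eq.~(\ref{eq:sigma}),
\begin{equation}
  \Tr\,\Pi^C_\epsilon
  = w_\epsilon \sum_{i:\,\sigma_i \leq \sigma_*} D_{E-E_i}
  \leq w_\epsilon D_E\, e^{\sigma_*}.
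\end{equation}
Let $\Theta = Y^\dagger\ket{\Omega_\cN}\bra{\Omega_\cN}Y$. For $n$ in
$\cN$ we have $\bra{n}\Theta\ket{n} = w_n M_n$, where the operators
$M_n = Y^\dagger\ket{\tilde{n}}\bra{\tilde{n}}Y$ are positive and sum to
at most one. Since $\cV\rho_E\cV^\dagger \leq 1/D_E$,
\begin{align}
  \bigl\| \bra{\Omega_\cN} Y \Pi_* \cV \ket{\Psi} \bigr\|^2
  &\leq \frac{\Tr(\Theta\Pi_*)}{D_E}
  \leq \sum_{\epsilon \in \cN}
    \frac{w_\epsilon \Tr\,\Pi^C_\epsilon}{D_E}
\nonumber\\
  &\leq K_-\, e^{\sigma_*}.
\end{align}
Removing $\Pi_*$ and restoring $\ket{\Omega}$, we obtain
\begin{equation}
  \sqrt{1-\Pf^{\rm opt}} \leq \sqrt{\kappa} + \sqrt{\pi_>}
    + \sqrt{K_- e^{\sigma_*}}.
\label{eq:converse}
\end{equation}
At $\tau=0$ there is one radiation state, with $\sigma = 0$. Including
all the levels in $\cN$ and taking $\sigma_* = 0$ gives
Eq.~(\ref{eq:equilibrium}).

In the limit of Eq.~(\ref{eq:threshold}), both $-\ln w_n$ and $\sigma_i$
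are sums of independent single-mode contributions, with means $S_b$ and
$\Sigma$ and variances of $O(S_b)$. Let $\cN$ consist of the levels with
$|\ln w_\epsilon + S_b| \leq S_b^{2/3}$. Their number is at most
polynomial in $S_b$, so $\ln K_\pm = \pm 2S_b + o(S_b)$. Take
$\sigma_* = \Sigma - S_b^{2/3}$ in Eq.~(\ref{eq:achieve}) and
$\sigma_* = \Sigma + S_b^{2/3}$ in Eq.~(\ref{eq:converse}). By
Chebyshev's inequality, $\kappa$ and the respective $\pi_<$ and $\pi_>$
tend to zero, and Eq.~(\ref{eq:threshold}) follows.

\end{document}
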